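\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\Div}{div}
\newenvironment{pf}{{\noindent \bf Proof. }}{\hfill $\Box$\medskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}\large \bf
An application of the Poisson semigroup\\ to critical SQG on bounded domains
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip5mm

\begin{center}
\begin{minipage}{120mm}
\footnotesize
{\sc Abstract. }
We give a short proof of Iwabuchi's theorem on the critical surface
quasi-geostrophic equation in a ball: data in the Dirichlet Besov space
$\dot B^0_{\infty,1}$ have unique local solutions, and small data have global ones.
The Poisson semigroup turns the dissipation into a translation, so that
the main estimate follows by integration along characteristics.
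The proof works in every smooth bounded planar domain.
\end{minipage}
\end{center}

\section{Introduction}

Let $\Omega\subset\mathbb R^2$ be a bounded domain with $C^\infty$ boundary,
for instance the unit ball. Our subject is the critical surface quasi-geostrophic equation
\begin{equation}\label{QG1}
\partial_t\theta+(u\cdot\nabla)\theta+\Lambda_D\theta=0,
\quad u=\nabla^\perp\Lambda_D^{-1}\theta,
\qquad t>0,\ x\in\Omega,
\end{equation}
\begin{equation}\label{QG2}
\theta(0,x)=\theta_0(x),\qquad x\in\Omega.
\end{equation}
Here $\nabla^\perp=(-\partial_2,\partial_1)$, $\Delta_D$ is the Dirichlet Laplacian,
and $\Lambda_D=(-\Delta_D)^{1/2}$.

We begin with what is known in the absence of a boundary.
Global regularity is due to Kiselev, Nazarov and Volberg~\cite{KNV}
and to Caffarelli and Vasseur~\cite{CaVa}.
Large data in scaling critical Besov spaces built on $L^\infty$ were treated
by Abidi and Hmidi~\cite{AH}, who used Lagrangian coordinates,
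and by Wang and Zhang~\cite{WZ}, who used a frequency localized maximum principle.

The study of bounded domains started with Constantin and Ignatova~\cite{CI16,CI17}.
Constantin and Nguyen~\cite{CN} constructed strong solutions,
Stokols and Vasseur~\cite{SV} obtained H\"older continuity up to the boundary,
and Constantin, Ignatova and Nguyen~\cite{CIN} proved global regularity for H\"older data.
For data in the critical space $\dot B^0_{\infty,1}$, which need not be H\"older
continuous, the problem was solved on a ball by Iwabuchi~\cite{Iw21}.
The aim of this paper is a simpler proof of his main theorem.

To state it, fix a non-negative $\phi_0\in C_0^\infty(\mathbb R)$, supported in $[1/2,2]$,
such that the functions $\phi_j(\lambda)=\phi_0(2^{-j}\lambda)$, $j\in\mathbb Z$,
add up to $1$ for $\lambda>0$. For $s\geq0$ set
\[
\dot B^s_{\infty,1}=\Big\{f\in L^2(\Omega)\ \Big|\
\|f\|_{\dot B^s_{\infty,1}}:=\sum_{j\in\mathbb Z}2^{sj}\|\phi_j(\Lambda_D)f\|_{L^\infty}<\infty\Big\}.
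\]
By a solution we mean a function in
$L^\infty(0,T;\dot B^0_{\infty,1})\cap L^1(0,T;\dot B^1_{\infty,1})$ such that
$\theta(t)=\theta_0-\int_0^t(\Lambda_D\theta+u\cdot\nabla\theta)\,d\tau$ in $L^2(\Omega)$
for $0\leq t\leq T$.

\begin{thm}\label{thm:1}
Let $\theta_0\in\dot B^0_{\infty,1}$. For some $T>0$, the problem
\eqref{QG1}, \eqref{QG2} has exactly one solution on $[0,T]$. It satisfies
\[
\theta\in C([0,T],\dot B^0_{\infty,1})\cap L^1(0,T;\dot B^1_{\infty,1}),
\qquad
\partial_t\theta\in L^1(0,T;\dot B^0_{\infty,1}),
\]
it is continuous on $[0,T]\times\overline\Omega$, and it vanishes on
$[0,T]\times\partial\Omega$.
When $\|\theta_0\|_{\dot B^0_{\infty,1}}$ is sufficiently small, the solution is global in time.
\end{thm}

For the ball this is Theorem~1.1 of \cite{Iw21}, with one misprint corrected.
The statement there reads $\partial_t\theta\in L^1(0,T;\dot B^1_{\infty,1})$,
whereas its proof gives $L^1(0,T;\dot B^0_{\infty,1})$.
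The printed version cannot hold for all data; see the remark at the end of section~3.
We do not discuss the variant for $\dot B^0_{\infty,q}$, $q>1$,
which is stated in \cite{Iw21} with the proof left to the reader.

Let us explain the argument. The difficulty with large data is that the drift is
as strong as the dissipation and is not small. We write $\theta=a+w$, where
$a$ is a finite sum of eigenfunctions close to $\theta_0$. The large part of the drift is
then the smooth, time independent field $b=\nabla^\perp\Lambda_D^{-1}a$,
and everything reduces to the linear equation
\[
\partial_tw+\Lambda_Dw+b\cdot\nabla w=g.
\]
We apply $Q_z=\Lambda_D^2e^{-z\Lambda_D}$ to it. Since $Q_z\Lambda_D=-\partial_zQ_z$,
\[
(\partial_t-\partial_z+b\cdot\nabla)\,Q_zw=Q_zg+[b\cdot\nabla,Q_z]w,
\]
which is a pure transport equation in $\Omega\times(0,\infty)$.
Now $\int_0^\infty z\|Q_zw\|_{L^\infty}dz$ and $\int_0^\infty\|Q_zw\|_{L^\infty}dz$
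are equivalent to the norms of $\dot B^0_{\infty,1}$ and $\dot B^1_{\infty,1}$.
Hence the characteristics and Fubini's theorem give both the persistence of regularity
and the gain of one derivative. The commutator is of lower order, because $b$ is smooth.

This replaces the spectral localization inequality, the decomposition by resolvents
and the paraproduct commutator estimates of \cite{Iw21}.
Its viscous approximation and $H^2$ energy estimates are not needed either,
and one contraction handles large and small data together.
Apart from the basic properties of the spaces, we quote only
the spectral multiplier theorem, classical bounds for the heat kernel,
and the method of continuity.

Several ingredients are borrowed. The bilinear estimate (Proposition~\ref{prop:bil})
and its use in a contraction for small data come from \cite{Iw21};
we include a condensed form of that proof.
The vanishing of $\nabla^\perp f\cdot\nabla g$ on the boundary is used in \cite{CN,Iw21},
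and commutators with $\Lambda_D$ are computed through the heat semigroup in \cite{CI16,CIN}.
Semigroup norms on these Besov spaces appear in \cite{Iw18}, and their link with
maximal regularity goes back to Da Prato and Grisvard~\cite{DG}.
The harmonic extension is a familiar tool for this equation and for
drift-diffusion equations \cite{CaVa,Si,Cas}.
Freezing a coefficient at a smooth approximation of the data is a standard device
in critical spaces (see e.g.~\cite{Da}).
Our contribution is the transport argument of Proposition~\ref{prop:lin}
and the reduction of the theorem to it.

Section~2 contains the estimates that do not involve time.
Section~3 treats the linear equation and proves Theorem~\ref{thm:1}.
The appendix compares the two Besov norms.

\bigskip

\noindent{\bf Notations.}
The constants $C,c>0$ depend only on $\Omega$ and $\phi_0$.
We write $C^k=C^k(\overline\Omega)$, $[A,B]=AB-BA$ and
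\[
f_j=\phi_j(\Lambda_D)f,\qquad
J(f,g)=\nabla^\perp f\cdot\nabla g,\qquad
N(f,g)=J(\Lambda_D^{-1}f,g).
\]
Thus \eqref{QG1} reads $\partial_t\theta+\Lambda_D\theta+N(\theta,\theta)=0$.

\section{Preliminary}

Subsections 2.1 and 2.2 describe the spaces and their norms.
The bilinear estimate is proved in subsection 2.3, and the commutator estimate in subsection 2.4.

\subsection{Besov spaces}

Let $V_j$ be the span of the eigenfunctions of $\Lambda_D$ with eigenvalues in
$[2^{j-1},2^{j+1}]$, and let $V$ be the span of all eigenfunctions.
Elements of $V$ are smooth on $\overline\Omega$ and vanish on $\partial\Omega$.
Each $V_j$ is finite dimensional and invariant under functions of $\Lambda_D$,
and $f_j\in V_j$. There is $j_0$ such that $V_j=\{0\}$ for $j<j_0$,
so only indices $j\geq j_0$ will occur.

If $\|f\|_{\dot B^s_{\infty,1}}<\infty$ with $s\geq0$, then $f=\sum_jf_j$ converges uniformly.
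Our definition therefore agrees with the one by distributions in \cite{IMT19,Iw21},
under which $\dot B^s_{\infty,1}$ is a Banach space. We also obtain
\begin{equation}\label{emb}
\dot B^1_{\infty,1}\hookrightarrow\dot B^0_{\infty,1}\hookrightarrow
\{f\in C(\overline\Omega)\mid f=0\text{ on }\partial\Omega\}.
\end{equation}

\subsection{Spectral multipliers and the Poisson semigroup}

The next lemma records two known facts.
For (i) see \cite{IMT18} or \cite[Lemma~2.1]{Iw18},
and for (ii) see \cite[Chapter~IV, Theorem~16.3]{LSU}.

\begin{lem}\label{lem:known}
{\rm (i)} There is $n\in\mathbb N$ such that, for all $j$ and all smooth $m$
supported in $[1/4,4]$,
\begin{equation}\label{mult}
\|m(2^{-j}\Lambda_D)\|_{L^\infty\to L^\infty}\leq C\|m\|_{C^n(\mathbb R)}.
\end{equation}
{\rm (ii)} The kernel $H(r,x,y)$ of $e^{r\Delta_D}$ is symmetric in $x,y$,
vanishes on the boundary, and satisfies
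\begin{equation}\label{heat}
|\nabla_x^kH(r,x,y)|\leq Cr^{-1-\frac k2}e^{-c|x-y|^2/r},
\qquad k=0,1,2,\quad 0<r\leq4^{-j_0}.
\end{equation}
\end{lem}

Comparison with the supersolution $e^{-4r/\ell^2}(\ell^2-|x|^2)$,
where $\overline\Omega\subset\{|x|<\ell\}$, also gives
\begin{equation}\label{decay}
\|e^{r\Delta_D}\|_{L^\infty\to L^\infty}\leq Ce^{-cr},\qquad r\geq0.
\end{equation}

\begin{lem}\label{lem:bern}
Let $f\in V_j$, and let $v$ be a $C^1$ vector field on $\overline\Omega$.
For $|\alpha|\leq2$, $\beta=1,2$, $r\geq0$ and $k=0,1,2$,
\begin{gather}
\|\Lambda_D^\alpha e^{-r\Lambda_D^\beta}f\|_{L^\infty}
\leq C2^{\alpha j}e^{-cr2^{\beta j}}\|f\|_{L^\infty},\label{b1}\\
\|f\|_{C^k}\leq C2^{kj}\|f\|_{L^\infty},\label{b2}\\
\|\phi_j(\Lambda_D)\Div v\|_{L^\infty}\leq C2^j\|v\|_{L^\infty}.\label{b3}
\end{gather}
\end{lem}

\begin{pf}
Take $\chi\in C_0^\infty((1/4,4))$ equal to $1$ on $[1/2,2]$.
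Then \eqref{b1} is \eqref{mult} for
$m(\lambda)=\chi(\lambda)\lambda^\alpha\exp(-r2^{\beta j}\lambda^\beta)$.
Next put $r=4^{-j}$. We have $f=e^{r\Delta_D}m(2^{-j}\Lambda_D)f$ with
$m=\chi e^{\lambda^2}$, so \eqref{b2} follows from \eqref{mult} and \eqref{heat}.
Similarly, $\phi_j(\Lambda_D)=m(2^{-j}\Lambda_D)e^{r\Delta_D}$ with $m=\phi_0e^{\lambda^2}$, and
\[
e^{r\Delta_D}\Div v(x)=-\int_\Omega\nabla_yH(r,x,y)\cdot v(y)\,dy.
\]
This gives \eqref{b3}.
\end{pf}

In particular, $\dot B^1_{\infty,1}\hookrightarrow C^1$, and $\Lambda_D$ is an isomorphism
from $\dot B^1_{\infty,1}$ onto $\dot B^0_{\infty,1}$.

\bigskip

\noindent{\bf Definition}. For $z>0$ and $0\leq s\leq1$, let
\[
Q_z=\Lambda_D^2e^{-z\Lambda_D},\qquad
\|f\|_{X^s}=\int_0^\infty z^{1-s}\|Q_zf\|_{L^\infty}\,dz.
\]

\begin{lem}\label{lem:norm}
For $0\leq s\leq1$, $\|\cdot\|_{X^s}$ is an equivalent norm on $\dot B^s_{\infty,1}$.
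Moreover, $\|f\|_{X^s}\leq C2^{sj}\|f\|_{L^\infty}$ for $f\in V_j$.
\end{lem}

The short proof is given in Appendix~\ref{app}.
From now on $X^s$ denotes $\dot B^s_{\infty,1}$ with this norm.
By the lemma, $f=\sum_jf_j$ converges in $X^s$, so $V$ is dense in $X^s$.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{interp}
\|f\|_{X^{1/2}}^2\leq\|f\|_{X^0}\|f\|_{X^1}.
\end{equation}

\subsection{Bilinear estimate}

Let $f,g\in V$. On $\partial\Omega$ both gradients are normal, so the smooth function
$J(f,g)$ vanishes there. It therefore belongs to the domain of $\Delta_D$, and
\begin{equation}\label{leib}
\Delta_DJ(f,g)=J(f,\Delta_Dg)+J(\Delta_Df,g)+2\sum_{i=1}^2J(\partial_if,\partial_ig).
\end{equation}

\begin{prop}\label{prop:bil}
There is $K>0$ such that, for $f\in X^0$ and $g\in X^1$,
\begin{equation}\label{bil}
\|N(f,g)\|_{X^0}\leq K\|f\|_{X^0}\|g\|_{X^1}.
\end{equation}
\end{prop}

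\begin{pf}
We have to show $\|J(f,g)\|_{X^0}\leq C\|f\|_{X^1}\|g\|_{X^1}$ for $f,g\in X^1$.
The series $\sum f_k$ and $\sum g_l$ converge in $C^1$. Hence it is enough to prove
$\|h\|_{X^0}\leq C2^{k+l}$ for $h=J(f,g)$, where $f\in V_k$, $g\in V_l$
and $\|f\|_{L^\infty}=\|g\|_{L^\infty}=1$.
As $J$ is antisymmetric, we may assume $k\geq l$.

Since $h=-\Div(f\nabla^\perp g)$, \eqref{b2} and \eqref{b3} give
$\|h_j\|_{L^\infty}\leq C2^{j+l}$.
On the other hand, $\Delta_Df\in V_k$ and $\Delta_Dg\in V_l$, so \eqref{leib}, \eqref{b1}
and \eqref{b2} give $\|\Delta_Dh\|_{L^\infty}\leq C2^{3k+l}$.
Writing $h_j=-\Lambda_D^{-2}\phi_j(\Lambda_D)\Delta_Dh$, we get
$\|h_j\|_{L^\infty}\leq C2^{3k+l-2j}$. Thus
\[
\sum_j\|h_j\|_{L^\infty}\leq C\sum_{j\leq k}2^{j+l}+C\sum_{j>k}2^{3k+l-2j}\leq C2^{k+l}.
\]
\end{pf}

\subsection{Commutator estimate}

\begin{prop}\label{prop:com}
Let $a\in V$, $\psi=\Lambda_D^{-1}a$ and $b=\nabla^\perp\psi$.
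Then, for $f\in X^1$,
\begin{equation}\label{com}
\int_0^\infty z\,\|[b\cdot\nabla,Q_z]f\|_{L^\infty}\,dz\leq C_a\|f\|_{X^{1/2}},
\qquad C_a:=C\|\psi\|_{C^3}.
\end{equation}
\end{prop}

\begin{pf}
For each $z$ the commutator is bounded from $X^1$ to $L^\infty$, so it can be applied
term by term to $\sum f_j$. It is thus enough to bound the integral by
$C\|\psi\|_{C^3}2^{j/2}$ when $f\in V_j$ and $\|f\|_{L^\infty}=1$.

By \eqref{leib}, $\|[b\cdot\nabla,\Delta_D]g\|_{L^\infty}\leq C\|\psi\|_{C^3}\|g\|_{C^2}$
for $g\in V$. Since $b\cdot\nabla$ maps $V$ into the domain of $\Delta_D$, we can differentiate
$e^{(r-\rho)\Delta_D}(b\cdot\nabla)e^{\rho\Delta_D}f$ in $\rho$, and we find
\[
[b\cdot\nabla,e^{r\Delta_D}]f
=\int_0^re^{(r-\rho)\Delta_D}[b\cdot\nabla,\Delta_D]e^{\rho\Delta_D}f\,d\rho.
\]
Hence \eqref{decay}, \eqref{b1} and \eqref{b2} yield
\begin{equation}\label{comheat}
\|[b\cdot\nabla,e^{r\Delta_D}]f\|_{L^\infty}
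\leq C\|\psi\|_{C^3}\int_0^re^{-c(r-\rho)}\,4^je^{-c4^j\rho}\,d\rho.
\end{equation}
To pass to $Q_z$, we differentiate the subordination formula
\[
e^{-z\Lambda_D}=\int_0^\infty\kappa\Big(\frac z{\sqrt r}\Big)e^{r\Delta_D}\frac{dr}r,
\qquad \kappa(y)=\frac{y\,e^{-y^2/4}}{2\sqrt\pi},
\]
twice in $z$. This gives
$Q_z=\int_0^\infty\kappa''(z/\sqrt r)\,e^{r\Delta_D}r^{-2}dr$.
As $\int_0^\infty z|\kappa''(z/\sqrt r)|\,dz=Cr$, the integral in \eqref{com} is at most
\[
C\int_0^\infty\|[b\cdot\nabla,e^{r\Delta_D}]f\|_{L^\infty}\frac{dr}r
\leq C\|\psi\|_{C^3}\int_0^\infty\frac{e^{-c\eta}}{\eta^{3/4}}\,d\eta
\int_0^\infty\frac{4^je^{-c4^j\rho}}{\rho^{1/4}}\,d\rho.
\]
Here we used \eqref{comheat}, with $r=\eta+\rho\geq\eta^{3/4}\rho^{1/4}$.
The right hand side equals $C\|\psi\|_{C^3}2^{j/2}$.
\end{pf}

\section{Proof of Theorem \ref{thm:1}}

For $0<T<\infty$ let $Y_T=C([0,T],X^0)\cap L^1(0,T;X^1)$, with the norm
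\[
\|w\|_T=\sup_{0\leq t\leq T}\|w(t)\|_{X^0}+\int_0^T\|w(t)\|_{X^1}\,dt.
\]
Let $E_T=Y_T\cap W^{1,1}(0,T;X^0)$, with the norm
$\|w\|_T+\|\partial_tw\|_{L^1(0,T;X^0)}$. Both are Banach spaces.

\begin{prop}\label{prop:lin}
Let $a\in V$ and $4C_aT^{1/2}\leq1$. For $w_0\in X^0$ and $g\in L^1(0,T;X^0)$,
there is a unique $w\in E_T$ such that
\begin{equation}\label{lin}
\partial_tw+\Lambda_Dw+N(a,w)=g,\qquad w(0)=w_0.
\end{equation}
It satisfies
\begin{equation}\label{apriori}
\|w\|_T\leq4\big(\|w_0\|_{X^0}+\|g\|_{L^1(0,T;X^0)}\big).
\end{equation}
\end{prop}

\begin{pf}
Step 1 (A priori estimate).
Let $w\in E_T$ satisfy \eqref{lin}, and write $N(a,w)=b\cdot\nabla w$ with
$b=\nabla^\perp\Lambda_D^{-1}a$. Fix $t\in(0,T]$ and $z>0$, and put
\[
h(\tau)=Q_\zeta w(\tau),\qquad \zeta=z+t-\tau,\qquad 0\leq\tau\leq t.
\]
By the spectral theorem and elliptic regularity, $Q_\zeta$ is a smooth function of $\zeta>0$
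with values in the bounded operators from $L^2$ to $C^1$.
Thus $h\in W^{1,1}(0,t;C^1)$, and $\partial_\tau h=Q_\zeta(\partial_\tau w+\Lambda_Dw)$. By \eqref{lin},
\[
\partial_\tau h+b\cdot\nabla h=Q_\zeta g+[b\cdot\nabla,Q_\zeta]w.
\]
The field $b$ is smooth on $\overline\Omega$ and tangent to $\partial\Omega$,
so its flow preserves $\overline\Omega$. Integration along this flow gives
\begin{equation}\label{char}
\|Q_zw(t)\|_{L^\infty}\leq\|Q_{z+t}w_0\|_{L^\infty}+\int_0^tG(\tau,z+t-\tau)\,d\tau,
\end{equation}
where
$G(\tau,\zeta)=\|Q_\zeta g(\tau)\|_{L^\infty}+\|[b\cdot\nabla,Q_\zeta]w(\tau)\|_{L^\infty}$.

For every measurable $p\geq0$ and every $\sigma\geq0$,
\[
\int_0^\infty z\,p(z+\sigma)\,dz\leq\int_0^\infty\zeta\,p(\zeta)\,d\zeta
=\int_0^\infty\!\!\int_0^\infty p(z+\sigma')\,dz\,d\sigma'.
\]
We integrate \eqref{char} first against $z\,dz$, and then against $dz\,dt$.
It follows that $\sup_t\|w(t)\|_{X^0}$ and $\int_0^T\|w\|_{X^1}dt$ are each at most
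\[
\|w_0\|_{X^0}+\int_0^T\!\!\int_0^\infty\zeta\,G(\tau,\zeta)\,d\zeta\,d\tau.
\]
By \eqref{com}, therefore,
\[
\|w\|_T\leq2\|w_0\|_{X^0}+2\|g\|_{L^1(0,T;X^0)}+2C_a\int_0^T\|w\|_{X^{1/2}}\,d\tau.
\]
By \eqref{interp} the last term is at most $2C_aT^{1/2}\|w\|_T\leq\frac12\|w\|_T$.
This proves \eqref{apriori}, and hence uniqueness.

Step 2 (Existence).
For $0\leq\mu\leq1$ consider the operators
\[
L_\mu:E_T\to X^0\times L^1(0,T;X^0),\qquad
L_\mu w=\big(w(0),\ \partial_tw+\Lambda_Dw+N(\mu a,w)\big).
\]
They are bounded by \eqref{bil}. Step~1 applies to $\mu a$, because $C_{\mu a}\leq C_a$.
Estimating $\partial_tw$ from the equation, we obtain
\begin{equation}\label{below}
\|w\|_{E_T}\leq M\|L_\mu w\|,\qquad\text{with $M$ independent of $\mu$ and $w$}.
\end{equation}
In particular, $L_0$ has closed range. The range contains every pair $(w_0,g)$ with
$w_0\in V$ and $g$ a step function with values in $V$, since the problem is then a finite system
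of linear ordinary differential equations. Such pairs are dense, so $L_0$ is onto.
The method of continuity \cite[Theorem~5.2]{GT} states that, if bounded operators
$L_\mu=(1-\mu)L_0+\mu L_1$ between Banach spaces satisfy \eqref{below},
then $L_1$ is onto whenever $L_0$ is. This completes the proof.
\end{pf}

\noindent{\bf Proof of Theorem~\ref{thm:1}}.
Step 1 (Local existence).
Put $R=1/(24K)$ and $\delta=R/16$.
Choose $a\in V$ with $\|\theta_0-a\|_{X^0}\leq\delta$, and then $T>0$ with
\begin{equation}\label{time}
4C_aT^{1/2}\leq1,\qquad T\|a\|_{X^1}\leq R,\qquad
T\|\Lambda_Da+N(a,a)\|_{X^0}\leq\delta.
\end{equation}
The function $\theta=a+w$ solves \eqref{QG1}, \eqref{QG2} exactly when $w$ solves \eqref{lin} with
\[
w_0=\theta_0-a,\qquad g=F(w):=-\Lambda_Da-N(a,a)-N(w,a)-N(w,w).
\]
For $w\in Y_T$ we have $F(w)\in L^1(0,T;X^0)$ by \eqref{bil}.
Let $\Psi(w)\in E_T$ be the solution that Proposition~\ref{prop:lin} assigns to
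$(\theta_0-a,F(w))$. By \eqref{apriori}, \eqref{bil} and \eqref{time},
\[
\|\Psi(0)\|_T\leq8\delta=R/2,
\]
and, when $\|w\|_T\leq R$ and $\|\widetilde w\|_T\leq R$,
\[
\begin{split}
\|\Psi(w)-\Psi(\widetilde w)\|_T
&\leq4K\big(T\|a\|_{X^1}+\|w\|_T+\|\widetilde w\|_T\big)\|w-\widetilde w\|_T\\
&\leq\tfrac12\|w-\widetilde w\|_T.
\end{split}
\]
So $\Psi$ is a contraction of the closed ball of radius $R$ in $Y_T$.
Its fixed point $w$ gives a solution $\theta=a+w\in E_T$.
By \eqref{emb}, $\theta$ is continuous on $[0,T]\times\overline\Omega$
and vanishes on $[0,T]\times\partial\Omega$.

Step 2 (Uniqueness).
Let $\theta,\widetilde\theta$ be solutions on an interval $[0,T']$ with the same datum.
By \eqref{bil} and the equation, both belong to $E_{T'}$.
Take $a$ as in Step~1. As $T\to0$, the norms $\|\theta-a\|_T$ and $\|\widetilde\theta-a\|_T$
tend to $\|\theta_0-a\|_{X^0}<R$. For small $T$, then, \eqref{time} holds and
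$\theta-a$, $\widetilde\theta-a$ are fixed points of $\Psi$ in the ball of radius $R$.
Hence $\theta=\widetilde\theta$ near $t=0$.
The same argument applies from any time $t_0<T'$ at which the two solutions agree.
By continuity, they agree on $[0,T']$.

Step 3 (Small data).
If $\|\theta_0\|_{X^0}\leq\delta$, we may take $a=0$. Then \eqref{time} holds for every $T$,
and the solutions fit together by Step~2. The result is a global solution with
$\|\theta\|_T\leq R$ for all $T$.
\hfill$\Box$

\bigskip

\noindent{\bf Remark}.
The property $\partial_t\theta\in L^1(0,T;\dot B^1_{\infty,1})$ would imply
$\theta_0=\theta(t)-\int_0^t\partial_\tau\theta\,d\tau\in\dot B^1_{\infty,1}$,
since $\theta(t)\in\dot B^1_{\infty,1}$ for almost every $t$.
But let $e_n$ be eigenfunctions of $\Lambda_D$ with $\|e_n\|_{L^\infty}=1$
whose eigenvalues satisfy $\lambda_{n+1}\geq8\lambda_n$, and let $\theta_0=\sum_{n\geq1}n^{-2}e_n$.
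Then $\|\theta_0\|_{\dot B^s_{\infty,1}}\simeq\sum_nn^{-2}\lambda_n^s$,
which is finite for $s=0$ and infinite for $s=1$.
The correction mentioned after Theorem~\ref{thm:1} is therefore necessary.

\appendix

\section{Equivalence of two norms}\label{app}

\noindent{\bf Proof of Lemma~\ref{lem:norm}}.
This is a special case of \cite[Theorem~1.3]{Iw18}; we give the argument for completeness.
For $f\in V_j$, \eqref{b1} yields
\[
\|f\|_{X^s}\leq C\|f\|_{L^\infty}\int_0^\infty z^{1-s}2^{2j}e^{-c2^jz}\,dz
\leq C2^{sj}\|f\|_{L^\infty}.
\]
Summation over the pieces $f_j$ of a general $f$ gives
$\|f\|_{X^s}\leq C\|f\|_{\dot B^s_{\infty,1}}$.
Conversely, for $2^{-j}\leq z\leq2^{1-j}$ we have
\[
f_j=2^{-2j}m(2^{-j}\Lambda_D)Q_zf,\qquad
m(\lambda)=\phi_0(\lambda)\lambda^{-2}e^{2^jz\lambda},
\]
and these functions $m$ are bounded in $C^n(\mathbb R)$.
Applying \eqref{mult} and averaging in $z$, we obtain
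\[
2^{sj}\|f_j\|_{L^\infty}\leq C\int_{2^{-j}}^{2^{1-j}}z^{1-s}\|Q_zf\|_{L^\infty}\,dz.
\]
It remains to sum over $j$.
\hfill$\Box$

\end{document}
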